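\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\pp}{\mathrm{p}}
\newcommand{\one}{\mathbf{1}}

\title{A supersolution proof of the two-sided estimates and boundary regularity
for the kinetic Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pp^D_t(x,y)$ be the transition density of the underdamped Langevin process killed
when it leaves $D=(0,1)\times\R$. Ramil showed that $\pp^D_t$ is comparable to a product of
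two explicit weights, that it is smooth up to the boundary away from the grazing points, and
that it vanishes to infinite order where the absorbing condition is imposed. We give a short
proof of this theorem, with two misprints in the weights corrected. The estimates come from
It\^o's formula, applied to one explicit function and to a time-dependent power of it. The
boundary regularity comes from interior regularity in a slit plane.
\end{abstract}

\section{Introduction}

The position and the velocity $X_t=(q_t,p_t)$ of a particle on the line, subject to a force
$F$, a friction $\gamma$ and a thermal noise, are described by the \emph{underdamped
Langevin} equation
\begin{equation}\label{eq:langevin}
\left\{
\begin{aligned}
&\dd q_t=p_t\,\dd t,\\
&\dd p_t=F(q_t)\,\dd t-\gamma p_t\,\dd t+\sigma\,\dd B_t .
\end{aligned}
\right.
\end{equation}
We kill the particle at the first time $\tau_\partial$ at which it leaves
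$D:=(0,1)\times\R$, and we write $\pp^D_t$ for the resulting transition density. Ramil
\cite[Theorem 2.3]{R} obtained \emph{two-sided estimates}
\begin{equation}\label{eq:intro}
c'_t\,\mathcal H(x)\mathcal H^*(y)\le \pp^D_t(x,y)\le c_t\,\mathcal H(x)\mathcal H^*(y),
\qquad x,y\in D,
\end{equation}
with explicit weights, together with the smoothness of $\pp^D$ up to the boundary outside
the two grazing points. Bounds of this type are classical for uniformly elliptic diffusions
\cite{GQZ,KP}. They give the boundary decay of the principal eigenfunctions, and a
convergence to the quasi-stationary distribution which is uniform in the initial law. The
purpose of this note is to give a much shorter proof of Ramil's theorem, for the same range
of coefficients. The formula for the weights printed in \cite{R} contains two misprints and
is false as it stands. We prove the corrected statement, see Remark~\ref{rk:misprints}.

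Most of the work in \cite{R} goes into the estimate
$\PP_x(\tau_\partial>t)\asymp\mathcal H(x)$. It is first established for the integrated
Brownian motion, by a case analysis which relies on the $t^{-1/4}$ persistence asymptotics
of \cite{IW,GJW} and on two exact hitting laws due to Lachal. It is then carried over to
\eqref{eq:langevin} by two changes of measure, an auxiliary process with a Riccati
component, a random time change and a second case analysis.

None of these steps is needed here. Let $\LL$ be the generator of \eqref{eq:langevin}. We
write down a function $W\asymp\mathcal H$ and check by differentiation that
\[
|\LL W|\le CW,\qquad |\log W|\le C\big(1+|\partial_p\log W|^{3/2}\big).
\]
The first inequality gives the lower bound on the survival probability. For the upper bound
we use the powers $W^{a(s)}$, where $a$ increases from $a(0)=0$ to $a(t)=1$, so that they
join the constant $1$ to $W$. Moving the exponent costs $a'|\log W|$, while the concavity of
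the power gains $\frac{\sigma^2}{2}a(1-a)|\partial_p\log W|^2$. Since $3/2<2$, the gain
absorbs the cost and we obtain a supersolution. The boundary regularity is proved separately
and uses no estimate. A particle which has left $(0,1)$ must stop before it can come back,
so that $D$ may be replaced by a slit plane, in which every non-grazing boundary point is
an interior point.

Let us situate this argument in the literature. The boundary behaviour of kinetic equations
was studied with barriers by Hwang, Jang and Vel\'azquez \cite{HJV}, and sharp upper bounds
in a half-space were derived from a Nash inequality by Henderson, Lucertini and Wang
\cite{HLW}. Local regularity results for general domains and coefficients are proved in
\cite{RW,Zhu,KW1}. Kim and Weidner \cite{KW2} obtained a Hopf lemma and a boundary Harnack
estimate near the grazing set. These last two results exclude the layer where solutions are
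exponentially small, which \eqref{eq:intro} has to cover. We know of no proof of
\eqref{eq:intro} other than that of \cite{R}.

Several ideas are borrowed. From \cite{R} we take the weight, from which $W$ is read off,
and the passage from survival probabilities to densities. The idea of enlarging the domain
is also there, with two small balls in place of the slit plane. Our bound on $\log W$ is a
pointwise analogue of Rosen's inequality \cite{Rosen} in the theory of intrinsic
ultracontractivity of Davies and Simon \cite{DS}, and time-dependent Lyapunov functions are
a known tool for kernel estimates, see \cite{KLR} and the references therein. No result of
\cite{R} is used in the proof. Besides It\^o's formula and H\"ormander's theorem, we only
quote the qualitative properties \eqref{eq:LRR} of the density and classical facts on
special functions (Remark~\ref{rk:g}).

Section~\ref{sec:main} states the theorem. Section~\ref{sec:exit} constructs $W$ and
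estimates the survival probability. Section~\ref{sec:density} deduces the two-sided
estimates and proves the boundary regularity.

\medskip
\noindent\textbf{Notations:}
\begin{enumerate}
\item For $z\in\R$ we set $z^\pm=\max(\pm z,0)$, and for $x=(q,p)$ we set $x^*=(q,-p)$.
\item The letter $C$ denotes positive constants which depend only on $F,\gamma,\sigma$ and
may change from one occurrence to the next.
\item We write $f\asymp g$ when $f/g$ lies between two positive constants. These may depend
on $t$ if $f$ or $g$ does.
\end{enumerate}

\section{Main results}\label{sec:main}

\subsection{Model}

As in \cite{R}, we assume that $F\in C^\infty(\R)$ has bounded derivatives, that
$\gamma\in\R$ and that $\sigma>0$. The generator of \eqref{eq:langevin} is
\[
\LL=p\,\partial_q+(F(q)-\gamma p)\,\partial_p+\frac{\sigma^2}{2}\partial_p^2 ,
\]
and $\LL^*$ is its formal adjoint. The boundary of $D$ consists of the grazing set
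$\Gamma^0=\{(0,0),(1,0)\}$, the exit set
\[
\Gamma^+=\{(0,p):p<0\}\cup\{(1,p):p>0\},
\]
and the entrance set $\Gamma^-=(\Gamma^+)^*$. For an open set $O\subset\R^2$ and $x\in O$,
let $\tau_O$ be the first exit time of $X$ from $O$, so that $\tau_\partial=\tau_D$, and let
\[
P^O_t(x,\dd y)=\PP_x(X_t\in \dd y,\ \tau_O>t),\qquad
P^O_tf(x)=\int_O f(y)P^O_t(x,\dd y).
\]
Leli\`evre, Ramil and Reygner \cite[Theorems 2.19 and 2.20]{LRR} showed that
$P^D_t(x,\dd y)=\pp^D_t(x,y)\,\dd y$, where
\begin{equation}\label{eq:LRR}
\pp^D\in C(\R_+^*\times\overline D\times\overline D),\qquad
\pp^D_t\text{ is positive and bounded on }D\times D\text{ for each }t>0 .
\end{equation}

\subsection{Two-sided estimates and boundary regularity}

Let $U$ be Tricomi's confluent hypergeometric function. With $s=2|z|^3/9$, set
\[
g(z)=
\begin{cases}
(2/9)^{1/6}\,z\,U(\tfrac16,\tfrac43,s), & z>0,\\[2pt]
\tfrac16(2/9)^{1/6}\,|z|\,\ee^{-s}\,U(\tfrac76,\tfrac43,s), & z<0,
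\end{cases}
\]
extended by continuity at $0$, and define on $D$
\[
h(q,p)=q^{1/6}g(p/q^{1/3}),\qquad H(q,p)=\min\big(h(q,p),\,h(1-q,-p)\big).
\]
These are the functions of \cite{R}, where the second branch of $g$ is written with the
notation $V(a,b,-s)=\ee^{-s}U(b-a,b,s)$.

\begin{remark}[Classical facts]\label{rk:g}
By \cite[Lemma 2.1]{GJW}, the function $g$ is smooth and positive on $\R$, and
\begin{equation}\label{eq:harmonic}
p\,\partial_qh+\tfrac12\partial_p^2h=0 .
\end{equation}
By \cite[\S\S13.3(ii), 13.4(i), 13.7(i)]{DLMF}, for $a>0$ the function $s\mapsto U(a,b,s)$
is positive and decreasing on $\R_+^*$, it equals $s^{-a}(1+O(1/s))$ as $s\to\infty$, and
\begin{equation}\label{eq:Uprime}
\begin{aligned}
\big(s^{b-1}U(a,b,s)\big)'&=(b-a-1)\,s^{b-2}\,U(a,b-1,s),\\
\big(s^{b-1}\ee^{-s}U(a,b,s)\big)'&=-s^{b-2}\ee^{-s}\,U(a-1,b-1,s).
\end{aligned}
\end{equation}
\end{remark}

The weight associated with \eqref{eq:langevin} is
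\[
H_{F,\gamma,\sigma}(q,p)=H(q,p/\sigma^{2/3})\,
\exp\Big(\frac{A^+(q)p^++A^-(q)p^-+\gamma p^2/2}{\sigma^2}\Big),
\]
where
\begin{align}
A^-(q)&=F(q)-\frac1{q^{2/3}}\int_0^q\big(F'(x)+\gamma^2/2\big)x^{2/3}\,\dd x,
\label{eq:Aminus}\\
A^+(q)&=-F(q)-\frac1{(1-q)^{2/3}}\int_0^{1-q}\big(F'(1-x)+\gamma^2/2\big)x^{2/3}\,\dd x .
\label{eq:Aplus}
\end{align}

\begin{theorem}[Absorbed transition density, after Ramil]\label{thm:main}
For every $t>0$, on $D\times D$,
\begin{equation}\label{eq:twosided}
\pp^D_t(q,p,q',p')\asymp H_{F,\gamma,\sigma}(q,p)\,H_{F,-\gamma,\sigma}(q',-p').
\end{equation}
The function $\pp^D$ is of class $C^\infty$ on
$\R_+^*\times(\overline D\setminus\Gamma^0)\times(\overline D\setminus\Gamma^0)$. On this
set, all its derivatives, of any order, vanish at the points $(t,x,y)$ such that
$x\in\Gamma^+$ or $y\in\Gamma^-$.
\end{theorem}

\begin{remark}[Change of time]\label{rk:scaling}
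Let $\kappa=\sigma^{2/3}$. The process $(q_{t/\kappa},p_{t/\kappa}/\kappa)$ solves
\eqref{eq:langevin} with coefficients $(F/\kappa^2,\gamma/\kappa,1)$. This change of
coefficients divides $A^\pm$ by $\kappa^2$, so that
$H_{F,\gamma,\sigma}(q,p)=H_{F/\kappa^2,\gamma/\kappa,1}(q,p/\kappa)$. It is therefore enough
to prove the theorem for $\sigma=1$.
\end{remark}

\begin{remark}[Reflection]\label{rk:reflection}
Let $\theta(q,p)=(1-q,-p)$ and $\check F(q)=-F(1-q)$. The map $\theta$ preserves $D$,
$\Gamma^\pm$ and $\Gamma^0$. If $\check\LL$ is the generator with force $\check F$, then
$\LL(u\circ\theta)=(\check\LL u)\circ\theta$. Moreover
$H_{F,\gamma,\sigma}=H_{\check F,\gamma,\sigma}\circ\theta$ by \eqref{eq:Aminus} and
\eqref{eq:Aplus}.
\end{remark}

\begin{remark}[Two misprints in \cite{R}]\label{rk:misprints}
In \cite{R}, the integrals in \eqref{eq:Aminus} and \eqref{eq:Aplus} carry an extra factor
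$\sigma^2$, and the first term of \eqref{eq:Aplus} reads $-F(1-q)$. Changing $A^\pm$ at one
point $q$ multiplies the weight by $\ee^{cp^\pm}$ with $c\neq0$, so at most one choice of
$A^\pm$ can satisfy \eqref{eq:twosided}. The printed choice is ruled out by the two
symmetries above, independently of our proof. For $F=0$ it gives
$A^-(q)/\sigma^2=-3\gamma^2q/10$ for every $\sigma$, whereas the change of time turns this
value at $\sigma=1$ into $-3\gamma^2q/(10\sigma^2)$. For $F(q)=1/2-q$ the dynamics is
invariant under $\theta$, which forces $A^+(q)=A^-(1-q)$, and the printed functions do not
satisfy this identity. Apart from these two corrections, Theorem~\ref{thm:main} is the
statement of \cite{R}.
\end{remark}

From now on $\sigma=1$.

\section{First exit time probability estimates}\label{sec:exit}

This section is devoted to the following proposition.

\begin{proposition}[Survival probability]\label{prop:exit}
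For every $t>0$ there is a compact set $K_t\subset D$ such that, on $D$,
\[
\PP_x(\tau_\partial>t)\asymp\PP_x(X_t\in K_t,\ \tau_\partial>t)\asymp H_{F,\gamma,1}(x).
\]
\end{proposition}

We deduce it from the next lemma in Section~\ref{sec:bounds}, and we prove the lemma in
Section~\ref{sec:W}.

\begin{lemma}[Approximate eigenfunction]\label{lem:W}
There are a positive function $W\in C^\infty(D)$ and a constant $C_0$ such that, on $D$:
\begin{enumerate}
\item[(i)] $W\asymp H_{F,\gamma,1}$, and $W$ is bounded, integrable and tends to $0$ at every
point of $\Gamma^+\cup\Gamma^0$;
\item[(ii)] $|\LL W|\le C_0W$;
\item[(iii)] $|\log W|\le C_0\big(1+|\partial_p\log W|^{3/2}\big)$.
\end{enumerate}
\end{lemma}

\subsection{Upper and lower bounds}\label{sec:bounds}

\begin{proof}[Proof of Proposition~\ref{prop:exit}]
Fix $t>0$ and $x\in D$. Let $\tau_n$ be the exit time from $(1/n,1-1/n)\times(-n,n)$, so
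that $\tau_n\uparrow\tau_\partial$.

\medskip
\noindent\textbf{Step 1}: Upper bound. For $s\in[0,t]$ let
\[
a(s)=\frac{s^4}{s^4+(t-s)^4},\qquad u(s,\cdot)=\ee^{\lambda s}\,W^{a(s)},
\]
where $\lambda$ is chosen below. We have $a(0)=0$, $a(t)=1$ and
\[
a'=\frac{4t}{\sqrt{s^4+(t-s)^4}}\,\big(a(1-a)\big)^{3/4}
\le\frac{12}{t}\,\big(a(1-a)\big)^{3/4}.
\]
Set $Y=\sqrt{a(1-a)}\,|\partial_p\log W|$. By the chain rule, and then by (ii) and (iii),
\[
\frac{\partial_su-\LL u}{u}
=\lambda+a'\log W-a\,\frac{\LL W}{W}+\frac{Y^2}{2}
\ \ge\ \lambda-\frac{12C_0}{t}\big(1+Y^{3/2}\big)-C_0+\frac{Y^2}{2}.
\]
By Young's inequality, the right-hand side is nonnegative for all $Y\ge0$ if
$\lambda=C(1+t^{-4})$ with $C$ large enough. It\^o's formula then shows that $u(t-s,X_s)$,
stopped at $t\wedge\tau_n$, is a supermartingale. Since $u\ge0$ and $u(0,\cdot)=1$, we get
$\PP_x(\tau_n>t)\le u(t,x)$. Letting $n\to\infty$,
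\begin{equation}\label{eq:upper}
\PP_x(\tau_\partial>t)\le \ee^{C(t+t^{-3})}\,W(x).
\end{equation}

\noindent\textbf{Step 2}: Lower bound. By (ii), the process $\ee^{C_0s}W(X_s)$ stopped at
$t\wedge\tau_n$ is a submartingale, so that
$W(x)\le\ee^{C_0t}\,\EE_x[W(X_{t\wedge\tau_n})]$. A $C^1$ curve $s\mapsto q_s$ cannot reach
an endpoint of $(0,1)$ from the inside with a strictly inward velocity. Hence, on
$\{\tau_\partial\le t\}$, we have $X_{\tau_\partial}\in\Gamma^+\cup\Gamma^0$ and
$W(X_{\tau_n})\to0$ by (i). Dominated convergence gives
\[
\ee^{-C_0t}\,W(x)\le P^D_tW(x).
\]
Now let $K\subset D$ be compact. We split $W$ into $W\one_K$ and $W\one_{D\setminus K}$, and
apply the Markov property at time $t/2$ to the second part:
\[
\ee^{-C_0t}\,W(x)\le \|W\|_\infty\,\PP_x(X_t\in K,\ \tau_\partial>t)
+\|\pp^D_{t/2}\|_\infty\Big(\int_{D\setminus K}W\Big)\PP_x(\tau_\partial>t/2).
\]
As $W$ is integrable, \eqref{eq:upper} allows us to choose $K=K_t$, independent of $x$, so
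that the last term is at most half of the left-hand side. Then
$\PP_x(X_t\in K_t,\ \tau_\partial>t)\ge \ee^{-C_0t}W(x)/(2\|W\|_\infty)$. Together with
\eqref{eq:upper} and (i), this proves the proposition.
\end{proof}

\subsection{The approximate eigenfunction: proof of Lemma~\ref{lem:W}}\label{sec:W}

We first record the size of $h$ and of its logarithmic derivative. Let
\[
r=q^{1/3}+|p|,\qquad \omega=\partial_p\log h .
\]

\begin{lemma}[Estimates on $h$]\label{lem:h}
On $D$,
\begin{gather}
C^{-1}r^{1/2}\,\ee^{-(p^-)^3/q}\le h\le C\,r^{1/2}\,\ee^{-2(p^-)^3/(9q)},\label{eq:h}\\
\omega\asymp\frac1r+\frac{(p^-)^2}{q},\qquad
\Big|\frac32\,q\,\omega-(p^-)^2\Big|\le C.\label{eq:omega}
\end{gather}
\end{lemma}

\begin{proof}
Since $|z|$ is a constant multiple of $s^{1/3}$, the formulas \eqref{eq:Uprime} give, for
$z\ne0$,
\[
g'(z)=\tfrac12(2/9)^{1/6}\,\ee^{-2(z^-)^3/9}\,U\big(\tfrac16,\tfrac13,\tfrac29|z|^3\big).
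\]
In particular $g'>0$ on $\R$, including at $0$. The expansion of $U$ at infinity yields
\[
\begin{aligned}
&g(z)\sim z^{1/2}, && \frac{g'(z)}{g(z)}\sim\frac1{2z}, && z\to+\infty,\\
&g(z)\sim\tfrac34|z|^{-5/2}\ee^{-2|z|^3/9},\qquad
&& \frac{g'(z)}{g(z)}=\frac23z^2+O(1/|z|),\qquad && z\to-\infty .
\end{aligned}
\]
By continuity and positivity we obtain, on the whole line,
\[
C^{-1}\ee^{-(z^-)^3}\le\frac{g(z)}{(1+|z|)^{1/2}}\le C\ee^{-2(z^-)^3/9},\qquad
\frac{g'}{g}\asymp\frac1{1+|z|}+(z^-)^2,\qquad
\Big|\frac{3g'}{2g}-(z^-)^2\Big|\le C .
\]
It remains to take $z=p/q^{1/3}$ and to use $\omega=q^{-1/3}g'(z)/g(z)$ and $q\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
We cover $D$ by the two sets
\[
D_0=\{(q,p)\in D:\ q+p\le2/3\},\qquad D_1=\{(q,p)\in D:\ q+p\ge1/3\},
\]
which are exchanged by $\theta$. Note that
\begin{equation}\label{eq:regions}
p^+\le1\ \text{ on }D_0,\qquad\qquad r\ge1/3\ \text{ and }\ p^-\le q\ \text{ on }D_1 .
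\end{equation}
Write $A=A^-$ and define
\[
W_0=h\,\ee^{\Psi},\qquad
\Psi(q,p)=\frac\gamma2\,p^2-A(q)\,p-\gamma\int_0^qF(x)\,\dd x .
\]
We check that $W_0$ satisfies (i)--(iii) on $D_0$, and then glue it to its mirror image.

\medskip
\noindent\textbf{Step 1}: Property (i) on $D_0$. The functions $A^\pm$ are bounded. By
\eqref{eq:h} and \eqref{eq:regions},
\begin{equation}\label{eq:hregions}
h\le C\ \text{ on }D_0,\qquad h\ge C^{-1}\ \text{ on }D_1 .
\end{equation}
Thus $H=\min(h,h\circ\theta)\asymp h$ on $D_0$. As $p^+\le1$ there, $\Psi$ differs from the
exponent in $H_{F,\gamma,1}$ by a bounded function, so $W_0\asymp H_{F,\gamma,1}$. Moreover
\[
W_0\le C\,r^{1/2}\exp\Big(Cp^2-\frac{2(p^-)^3}{9q}\Big).
\]
Hence $W_0$ is bounded and integrable on $D_0$, and it tends to $0$ at the points $(0,p)$ with
$p\le0$. These are the only points of $\Gamma^+\cup\Gamma^0$ in the closure of $D_0$.

\medskip
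\noindent\textbf{Step 2}: Property (ii) on $D_0$. The function
$b(q)=\frac23\int_0^1\big(F'(qv)+\gamma^2/2\big)v^{2/3}\,\dd v$ is smooth on $[0,1]$. From
\eqref{eq:Aminus}, and by differentiating $q^{2/3}(F-A)$, we get
\[
F-A=\tfrac32\,q\,b,\qquad A'+\gamma^2/2=b .
\]
By \eqref{eq:harmonic} we have $\LL h/h=(F-\gamma p)\,\omega$. Since
$\partial_p\Psi=\gamma p-A$,
\begin{align*}
\frac{\LL W_0}{W_0}
&=\frac{\LL h}{h}+\omega\,\partial_p\Psi+\LL\Psi+\frac12(\partial_p\Psi)^2\\
&=(F-A)\,\omega-p\,(A'p+\gamma F)+(F-\gamma p)(\gamma p-A)+\frac\gamma2
+\frac12(\gamma p-A)^2\\
&=b\,\Big(\frac32\,q\,\omega-p^2\Big)+\frac{A^2+\gamma}{2}-FA .
\end{align*}
This is bounded on $D_0$, by \eqref{eq:omega} and because $p^2-(p^-)^2\le1$.

\medskip
\noindent\textbf{Step 3}: Property (iii) on $D_0$. On this set either $|p|\le1$, and then
$r\le2$, or $p<-1$. In both cases \eqref{eq:omega} gives $1+p^2\le C\omega$. Consequently
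\[
|\Psi|\le C\omega,\qquad |\log r|\le r+\frac1r\le C\omega,\qquad
\frac{(p^-)^3}{q}\le\Big(\frac{(p^-)^2}{q}\Big)^{3/2}\le C\omega^{3/2},
\]
and \eqref{eq:h} implies $|\log W_0|\le C\omega^{3/2}$. On the other hand,
\[
|\partial_p\log W_0-\omega|=|\gamma p-A|\le C\omega^{1/2}\le\frac\omega2+C ,
\]
so that $\omega\le2|\partial_p\log W_0|+C$. This proves (iii) for $W_0$ on $D_0$.

\medskip
\noindent\textbf{Step 4}: Gluing. Let $W_1=\check W_0\circ\theta$, where $\check W_0$ is the
function $W_0$ built with the force $\check F$. By Remark~\ref{rk:reflection}, $W_1$
satisfies (i)--(iii) on $D_1$. Let $\chi$ be a smooth function of $q+p$, with values in
$[0,1]$, equal to $1$ for $q+p\le1/3$ and to $0$ for $q+p\ge2/3$. We set
\[
W=\chi W_0+(1-\chi)W_1 .
\]
Only the strip $S=D_0\cap D_1$ remains to be examined. It is bounded, and its closure does
not meet $\Gamma^+\cup\Gamma^0$. On $S$ we have $h\asymp1$ by \eqref{eq:hregions}, and
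$\omega\le C$ by \eqref{eq:omega} and \eqref{eq:regions}. Hence $W_0\asymp1$, and
$\partial_pW_0$ and $\LL W_0$ are bounded on $S$. The same holds for $W_1$ by reflection.
Therefore $W\asymp1\asymp H_{F,\gamma,1}$ on $S$, which gives (i) and (iii). Finally,
\[
\LL W=\chi\,\LL W_0+(1-\chi)\,\LL W_1+(W_0-W_1)\,\LL\chi
+\partial_p\chi\;\partial_p(W_0-W_1)
\]
is bounded on $S$, which gives (ii).
\end{proof}

\section{Two-sided estimates and boundary regularity}\label{sec:density}

We now prove Theorem~\ref{thm:main}. In this section, a hat indicates that $\gamma$ is
replaced by $-\gamma$. Both parts of the proof use the following duality. For $O=D$ it is
\cite[Theorem 6.2]{LRR}, but we also need it for another open set.

\begin{lemma}[Time reversal]\label{lem:dual}
Let $O\subset\R^2$ be open with $O^*=O$. For $t>0$ and measurable $f\ge0$,
\[
\iint_{O\times O}f(x,y)\,P^O_t(x,\dd y)\,\dd x
=\ee^{\gamma t}\iint_{O\times O}f(y^*,x^*)\,\widehat P^O_t(x,\dd y)\,\dd x .
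\]
In particular, by continuity,
\begin{equation}\label{eq:dual}
\pp^D_t(x,y)=\ee^{\gamma t}\,\widehat\pp^D_t(y^*,x^*),\qquad x,y\in\overline D .
\end{equation}
\end{lemma}

\begin{proof}
Fix the Brownian path, and let $X^x$ be the solution started at $x$. The noise is additive,
and the drift is smooth and Lipschitz with divergence $-\gamma$. So $x\mapsto X^x_t$ is a
diffeomorphism of $\R^2$ with Jacobian $\ee^{-\gamma t}$. The path
$s\mapsto(X^x_{t-s})^*$, $s\in[0,t]$, goes from $(X^x_t)^*$ to $x^*$. It solves
\eqref{eq:langevin} with friction $-\gamma$ and Brownian motion $B_t-B_{t-s}$, and it stays
in $O$ if and only if $X^x$ does. The identity follows by making the change of variables
$x\mapsto(X^x_t)^*$ and then taking expectations.
\end{proof}

\subsection{Two-sided estimates}

\begin{proof}[Proof of \eqref{eq:twosided}]
Let $t>0$ and $x\in D$. By the Markov property and \eqref{eq:dual}, for almost every
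$y\in D$,
\[
\pp^D_{3t}(x,y)=\ee^{\gamma t}\iint_{D\times D}
\pp^D_t(x,z)\,\pp^D_t(z,w^*)\,\widehat\pp^D_t(y^*,w)\,\dd z\,\dd w .
\]
Let $K_t$ and $\widehat K_t$ be the compact sets given by Proposition~\ref{prop:exit} for
$\gamma$ and $-\gamma$. By \eqref{eq:LRR}, the middle factor is bounded from above on
$D\times D$, and from below by some $m_t>0$ for $(z,w)\in K_t\times\widehat K_t$. Therefore
\[
m_t\,P^D_t(x,K_t)\,\widehat P^D_t(y^*,\widehat K_t)\le
\ee^{-\gamma t}\,\pp^D_{3t}(x,y)\le
\|\pp^D_t\|_\infty\,P^D_t(x,D)\,\widehat P^D_t(y^*,D).
\]
By Proposition~\ref{prop:exit}, both sides are comparable to
$H_{F,\gamma,1}(x)H_{F,-\gamma,1}(y^*)$. This is \eqref{eq:twosided} at time $3t$ for almost
every $y$, hence for every $y$ by continuity.
\end{proof}

\subsection{Boundary regularity}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Consider the slit plane and the two quadrants
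\[
G=\R^2\setminus\{(q,0):\ q\le0\text{ or }q\ge1\},\qquad
Q=\{q\le0,\ p<0\}\cup\{q\ge1,\ p>0\}.
\]
The set $G$ is open, $G^*=G$, and $G$ contains $\overline D\setminus\Gamma^0$.

\medskip
\noindent\textbf{Step 1}: Trajectories in $G$. A trajectory which is in $Q$ moves away from
$(0,1)$ until its velocity vanishes, and at that moment it leaves $G$. So it cannot leave
$Q$ before $\tau_G$. Moreover, a trajectory started in $D$ leaves $D$ either through
$\Gamma^0$, which lies outside $G$, or through $\Gamma^+\subset Q$. Hence, for every Borel
set $E\subset D$,
\begin{equation}\label{eq:slit}
P^G_t(x,E)=P^D_t(x,E)\ \text{ if }x\in D,\qquad\qquad P^G_t(x,E)=0\ \text{ if }x\in Q .
\end{equation}

\noindent\textbf{Step 2}: Interior regularity in $G$. This step is standard (compare
\cite{IK} and \cite[Section 5.2]{LRR}), and we include it for completeness. Consider the
locally finite measure $\nu=\dd t\,\dd x\,P^G_t(x,\dd y)$ on $\R_+^*\times G\times G$. Let
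$\varphi$ be a test function on this set. It\^o's formula for $t\mapsto\varphi(t,x,X_t)$ up
to time $\tau_G$, integrated in $x$, gives $\int(\partial_t+\LL_y)\varphi\,\dd\nu=0$. In
other words $\partial_t\nu=\LL^*_y\nu$ in the sense of distributions, and likewise
$\partial_t\widehat\nu=\widehat\LL^*_y\widehat\nu$. The change of variables $p\mapsto-p$
turns $\widehat\LL^*$ into $\LL-\gamma$, so by Lemma~\ref{lem:dual} the second equation reads
$\partial_t\nu=\LL_x\nu$. We add the two equations for $\nu$. With $x=(q,p)$ and
$y=(q',p')$, this gives
\[
\Big(\tfrac12\partial_p^2+\tfrac12\partial_{p'}^2+Z+\gamma\Big)\nu=0,
\]
where
\[
Z=-2\partial_t+p\,\partial_q+(F(q)-\gamma p)\,\partial_p
-p'\partial_{q'}-(F(q')-\gamma p')\,\partial_{p'} .
\]
The fields $\partial_p$, $\partial_{p'}$, $Z$, $[\partial_p,Z]=\partial_q-\gamma\partial_p$
and $[\partial_{p'},Z]=-\partial_{q'}+\gamma\partial_{p'}$ span $\R^5$ at every point. Under
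this bracket condition, H\"ormander's theorem \cite[Theorem 1.1]{Hor} states that every
distributional solution is smooth. Thus $\nu$ has a density
$k\in C^\infty(\R_+^*\times G\times G)$.

\medskip
\noindent\textbf{Step 3}: Conclusion. By \eqref{eq:slit} and continuity, $\pp^D$ coincides
with $k$ on
$\R_+^*\times(\overline D\setminus\Gamma^0)\times(\overline D\setminus\Gamma^0)$, and is
therefore smooth there. By \eqref{eq:slit} again, $k$ vanishes on the open set
$\R_+^*\times\operatorname{int}(Q)\times D$. The closure of this set contains
$\R_+^*\times\Gamma^+\times(\overline D\setminus\Gamma^0)$, so all the derivatives of
$\pp^D$ vanish when $x\in\Gamma^+$. The same is true of $\widehat\pp^D$. Since
$(\Gamma^-)^*=\Gamma^+$, the case $y\in\Gamma^-$ follows from \eqref{eq:dual}.
\end{proof}

\end{document}
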